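\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{hypothesis}{Hypothesis}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\diag}{diag}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}

\title{Orr--Sommerfeld equation and exterior products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J\'ez\'equel and Wang showed that, near a regular value of a locally analytic
shear profile, Orr--Sommerfeld eigenvalues converge to resonances of the
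Rayleigh equation, with multiplicities and with expansions to all orders. We
give a short proof, in which the characteristic determinant is read off from a
single dissipative initial value problem. We also give a short proof of their
description of the resonances in the closed upper half-plane.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a real-valued $C^\infty$ function $U$ on a segment $[a,b]$ and a wave number
$\alpha>0$, and write $\Delta=\partial_x^2-\alpha^2$. At Reynolds number
$\epsilon^{-2}$, the linear stability of the shear flow with profile $U$ is
governed by the Orr--Sommerfeld equation
\begin{equation}\label{eq:OS}
i\alpha^{-1}\epsilon^2\Delta^2\psi+(U-c)\Delta\psi-U''\psi=0,
\end{equation}
where $\psi$ and $\psi'$ must vanish at $a$ and $b$, and $c\in\CC$ is the
spectral parameter. Setting $\epsilon=0$ gives the Rayleigh equation
\begin{equation}\label{eq:Rayleigh}
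(U-c)\Delta\psi-U''\psi=0,
\end{equation}
for which only the conditions $\psi(a)=\psi(b)=0$ are kept. This limit is
singular for two reasons: the order drops from four to two, and
\eqref{eq:Rayleigh} degenerates where $U=c$.

J\'ez\'equel and Wang \cite{JW} determined how the eigenvalues of \eqref{eq:OS}
behave as $\epsilon\to0$ near a regular value of $U$. Our purpose is to give a
short proof of their two main theorems, with the same hypotheses and conclusions.

We keep their first step, which is to push $[a,b]$ into the complex plane, away
from the zeros of $U-c$. From there we argue differently. The eigenvalues are
the zeros of a $2\times2$ determinant, formed from two solutions of
\eqref{eq:OS} that satisfy the boundary conditions at $a$. Both solutions grow
like the same exponential, and their leading terms cancel in the determinant.
We therefore follow their exterior product. It solves a linear system of its
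own, in which the Rayleigh equation is carried by the \emph{fastest} growing
modes. Once that growth is divided out, a dissipative initial value problem
remains, and Gr\"onwall's inequality is the only estimate needed.

\subsection{Main results}

For $\epsilon\geq0$, let $P_{c,\epsilon}\psi$ be the left side of \eqref{eq:OS},
and put
\[
Q_{c,\epsilon}=P_{c,\epsilon}\Delta^{-1}=Q_{0,\epsilon}-c,
\]
where $\Delta$ is inverted with Dirichlet conditions. The operator $Q_{c,0}$ is
bounded on $L^2=L^2(a,b)$. For $\epsilon>0$ we give $Q_{c,\epsilon}$ the domain
$\Delta(H^4\cap H^2_0)$, and we set
\[
\Sigma_\epsilon=\{c\in\CC: P_{c,\epsilon}:H^4\cap H_0^2\to L^2
\text{ is not invertible}\}.
\]
Multiplicities are algebraic: that of $c$ is
$\dim\bigcup_{\ell}\ker Q_{c,\epsilon}^\ell$.

\begin{hypothesis}\label{hyp}
The real number $c_0$ differs from $U(a)$ and $U(b)$. Near each point where
$U=c_0$, the function $U$ is analytic and $U'$ does not vanish.
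\end{hypothesis}

A function $g$ of small $\epsilon>0$ \emph{has a Taylor expansion} if there are
$g_0,g_1,\dots$ such that $g(\epsilon)=\sum_{n<N}g_n\epsilon^n+\OO(\epsilon^N)$
for every $N$. The first theorem describes the limit of $\Sigma_\epsilon$.

\begin{theorem}[{\cite[Theorem 1]{JW}}]\label{thm:limit}
Under Hypothesis \ref{hyp}, there exist $\delta>0$, a discrete subset
$\mathcal R$ of the half-strip
\[
V=(c_0-\delta,c_0+\delta)+i(-\delta,+\infty),
\]
and integers $d(c)\geq0$, positive exactly when $c\in\mathcal R$, such that the
following holds for each $c\in V$, with $d=d(c)$.
\begin{enumerate}[label=(\roman*)]
\item For some $\nu>0$ and all small $\epsilon>0$, the disc $\mathbb D(c,\nu)$
contains exactly $d$ points $c_1(\epsilon),\dots,c_d(\epsilon)$ of
$\Sigma_\epsilon$, repeated according to multiplicity.
\item These points tend to $c$ as $\epsilon\to0$, and every symmetric polynomial
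in them has a Taylor expansion.
\end{enumerate}
\end{theorem}

The points of $\mathcal R$ are called resonances, and $d(c)$ is their
multiplicity. To describe the real ones, we need two spaces of distributions.

\begin{definition}\label{def:Omega}
For real $c\in V$, let $\mathcal A(c)$ consist of the distributions $\psi$ on
$(a,b)$ that are $C^\infty$ on $[a,b]\setminus U^{-1}(\{c\})$, endpoints
included, and satisfy
\[
\WF(\psi)\subseteq\{(x,\xi):U(x)=c,\ U'(x)\xi<0\}.
\]
Let $\Omega(c)$ consist of those $\psi\in\mathcal A(c)$ with $\psi(a)=\psi(b)=0$
and $Q_{c,0}^nP_{c,0}\psi=0$ for some $n\geq0$.
\end{definition}

Here $\Delta^{-1}f$, for a distribution $f$ that is smooth near the endpoints,
is still the unique solution of $\Delta u=f$ that vanishes at $a$ and $b$.

\begin{theorem}[{\cite[Theorem 2]{JW}}]\label{thm:states}
One can choose $\delta$ in Theorem \ref{thm:limit} so that the following holds
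for $c\in V$.
\begin{enumerate}[label=(\roman*)]
\item If $\im c>0$, then $d(c)$ is the algebraic multiplicity of $c$ for
$Q_{0,0}$ on $L^2$. It is zero exactly when $P_{c,0}:H^2\cap H^1_0\to L^2$ is
invertible.
\item If $c$ is real, then $\dim\Omega(c)=d(c)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The paper \cite{JW} also treats the circle, computes the first order correction
to a simple resonance, and studies the dependence on $U$ and $\alpha$. We do not
revisit these further results.
\end{remark}

\subsection{Context}

The closest work is \cite{JW}, which contains the only proof of the full
statements that we know of. There, Theorem \ref{thm:limit} is obtained by
expanding the resolvent. This requires uniform Sobolev estimates on a deformed
circle, based on pseudodifferential calculus, then WKB boundary layers, the
Vishik--Lyusternik iteration, and perturbation theory for spectral projectors.
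Here \S\ref{sec:asymptotics} and Rouch\'e's theorem replace these steps. For
Theorem \ref{thm:states}, the proof in \cite{JW} uses an analytic
hypoellipticity theorem of Galkowski and Zworski \cite{GZ}, a classification of
logarithmic singularities, and a separate treatment of inflexion points. We use
a growth bound and the constancy of a Wronskian instead.

Several ideas are taken from \cite{JW}, although none of its results is used.
They are the contour, the passage to resonant states through boundary values of
holomorphic functions, and the construction of Jordan chains by differentiation
in $c$ \cite[\S7.1]{JW}. The rule for choosing the side of the contour is
classical, see Lin \cite[Chapter 8]{Lin}. The analytic continuation of the
Rayleigh determinant goes back at least to Rosencrans and Sattinger \cite{RS}.

Comparing viscous and inviscid determinants is also an old idea. The traditional
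route, that of Wasow \cite{Wasow48} and Morawetz \cite{Morawetz}, first
constructs four solutions of \eqref{eq:OS} with prescribed asymptotics, two slow
and two fast. For the persistence of unstable eigenvalues, see Li and Lin
\cite{LiLin}, and Quarisa and Rodrigo \cite{QR}, who count the perturbed
eigenvalues on a half-line with Rouch\'e's theorem. The delicate part of that
route is the construction of the slow solutions, since a fast solution dominates
them in either direction of integration. Our argument needs no asymptotics for
any individual solution. For eigenvalues near $U(a)$ and $U(b)$, which
Hypothesis \ref{hyp} excludes, see Almog and Helffer \cite{AH}.

Exterior products are a standard device for solving \eqref{eq:OS} numerically.
This is the compound matrix method of Ng and Reid \cite{NR}, see also Allen and
Bridges \cite{AB}. They play the same role in the theory of the Evans function
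\cite{AGJ}. Our two general lemmas are classical as well: Lemma
\ref{lem:multiplicity} is a form of the multiplicity rule for characteristic
determinants \cite[Chapter I]{Naimark}, and Lemma \ref{lem:dissipative} is a
linear statement of Tikhonov type, obtained by the usual block diagonalization
\cite{Wasow65}. We prove both. What this paper adds is the observation that these
tools, in the unknowns \eqref{eq:unknowns}, give all of Theorem \ref{thm:limit},
together with the Wronskian argument for Theorem \ref{thm:states}.

\subsection{Structure of the paper}

In \S\ref{sec:deformation} we choose the contour and express eigenvalues and
multiplicities through determinants. The viscous determinant is expanded in
\S\ref{sec:asymptotics}. Theorem \ref{thm:limit} follows in \S\ref{sec:limit},
and Theorem \ref{thm:states} is proved in \S\ref{sec:states}.

\section{Complex deformation}\label{sec:deformation}

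Hypothesis \ref{hyp} is in force from now on. We construct the contour in
\S\ref{sub:contour}, solve Cauchy problems along it in \S\ref{sub:Cauchy}, and
discuss multiplicities in \S\ref{sub:multiplicity}.

\subsection{Choice of the contour}\label{sub:contour}

The equation $U(x)=c_0$ has finitely many solutions $x_j$, possibly none, and
they lie in $(a,b)$. Let $\sigma_j$ be the sign of $U'(x_j)$, and put
\[
I_j=(x_j-\rho,x_j+\rho),\qquad
G_j=\{x-i\sigma_j\eta: x\in\overline{I_j},\ 0\leq\eta\leq\rho\}.
\]
We take $\rho,\mu>0$ so small that the $\overline{I_j}$ are disjoint subsets of
$(a,b)$, that $U$ extends holomorphically near each rectangle $G_j$, and that
$\sigma_j\re U'\geq\mu$ on $G_j$. Integration along vertical segments gives
\begin{equation}\label{eq:sign}
\im U(z)\leq-\mu|\im z|\qquad\text{for } z\in G:=[a,b]\cup\bigcup_jG_j .
\end{equation}

Choose non-negative $\chi_j\in C_c^\infty(I_j)$ with $\chi_j(x_j)>0$,
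$\chi_j<\rho$ and $|\chi_j'|<1$. Our contour $\Gamma\subseteq G$ is parametrized
by
\[
\gamma(x)=x-i\sum_j\sigma_j\chi_j(x),\qquad x\in[a,b].
\]
We regard functions on $\Gamma$ as functions of $x$. A differential equation is
read along $\Gamma$ by evaluating its coefficients at $\gamma(x)$ and replacing
$\partial_x$ with $\partial=\gamma'(x)^{-1}\partial_x$.

\begin{lemma}\label{lem:contour}
For $\delta$ small enough and all $c\in V$, the function $i\alpha(U-c)$ takes no
value in $(-\infty,0]$ on $\Gamma$, and its principal square root $k$ satisfies
\begin{equation}\label{eq:progressive}
\re(k\gamma')>0\quad\text{on }[a,b].
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\im c>0$ or $c=c_0$. By \eqref{eq:sign}, the real part of
$i\alpha(U-c)$ on $\Gamma$ is at least $\alpha(\im c+\mu|\im\gamma|)\geq0$.
Moreover, $U-c$ can vanish at $\gamma(x)$ only if $c=c_0$ and $\gamma(x)$ is one
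of the $x_j$, and $\Gamma$ avoids these points. Hence $k\neq0$ and
$|\arg k|\leq\pi/4$. Since $|\arg\gamma'|<\pi/4$, we get \eqref{eq:progressive}.
By compactness of $[a,b]$, both conclusions persist for $c$ near $c_0$.
\end{proof}

We fix such a $\delta$, small enough that $|U-c_0|\geq\delta$ on
$[a,b]\setminus\bigcup_jI_j$.

\subsection{Cauchy problems}\label{sub:Cauchy}

Let $Z$ be a finite subset of $\bigcup_jI_j$, disjoint from $\Gamma$. We write
$\mathcal H(Z)$ for the space of functions on $G\setminus Z$ that are $C^\infty$
on $[a,b]\setminus Z$ and whose restriction to each $G_j\setminus Z$ extends
holomorphically to a neighbourhood of that set.

\begin{lemma}\label{lem:Cauchy}
Consider a linear differential equation with coefficients and right side in
$\mathcal H(Z)$, whose leading coefficient has no zero in $G\setminus Z$. For
any Cauchy data at $a$, it has a solution in $\mathcal H(Z)$. The restriction of
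this solution to $\Gamma$ solves the same Cauchy problem along $\Gamma$.
\end{lemma}

\begin{proof}
Solve along the real axis up to the first rectangle $G_j$. The set
$G_j\setminus Z$ is star-shaped about the centre of $G_j$, so the solution
continues holomorphically over it. Resume along the real axis from $x_j+\rho$,
and repeat. The last assertion is the chain rule.
\end{proof}

For $\epsilon>0$, let $f_{1,c}$ and $f_{2,c}$ be the solutions of \eqref{eq:OS}
on $[a,b]$ whose data $(\psi,\psi',\psi'',\psi''')$ at $a$ are $(0,0,1,0)$ and
$(0,0,0,1)$. The viscous determinant is the entire function
\[
D_\epsilon(c)=f_{1,c}(b)f_{2,c}'(b)-f_{2,c}(b)f_{1,c}'(b).
\]
By Lemma \ref{lem:Cauchy} with $Z=\emptyset$, we obtain the same $D_\epsilon(c)$
if we solve along $\Gamma$.

For $c\in V$, the function $U-c$ has no zero on $\Gamma$. Let $\phi_c$ be the
solution of \eqref{eq:Rayleigh} along $\Gamma$ with $\phi_c(a)=0$ and
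$\partial\phi_c(a)=1$. The inviscid determinant is the holomorphic function
\[
W(c)=\phi_c(b),\qquad c\in V.
\]

\subsection{Determinants and multiplicities}\label{sub:multiplicity}

One lemma of linear algebra accounts for all the multiplicities in Theorems
\ref{thm:limit} and \ref{thm:states}. In its applications, the space $X$ encodes
the boundary conditions at $a$, and the map $\beta$ those at $b$.

\begin{lemma}\label{lem:multiplicity}
Let $P,\Delta:X\to X'$ and $\beta:X\to\CC^n$ be linear maps of complex vector
spaces, with $\Delta$ injective on $\ker\beta$. Define an operator $Q$ in $X'$,
with domain $\Delta(\ker\beta)$, by $Q\Delta\psi=P\psi$ for $\psi\in\ker\beta$.
Suppose that the formal series $f_1,\dots,f_n\in X[[t]]$ satisfy
$(P-t\Delta)f_j=0$, and that their constant terms form a basis of $\ker P$. If
the determinant of $M(t)=(\beta f_1,\dots,\beta f_n)$ vanishes to finite order
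$d\geq0$ at $t=0$, then $\dim\bigcup_\ell\ker Q^\ell=d$.
\end{lemma}

\begin{proof}
Given $u\in\ker Q^\ell$, define $\psi_j\in\ker\beta$ by
$\Delta\psi_j=Q^{\ell-1-j}u$ for $0\leq j<\ell$. Then $P\psi_0=0$ and
$P\psi_j=\Delta\psi_{j-1}$, and every such chain in $\ker\beta$ comes from a
unique $u$. Setting $\psi=\sum_jt^j\psi_j$, we identify $\ker Q^\ell$ with the
space of solutions of
\[
(P-t\Delta)\psi\equiv0,\qquad\beta\psi\equiv0\pmod{t^\ell}.
\]
The solutions of the first congruence are the sums $\sum_jv_jf_j$, with a unique
$v\in(\CC[t]/t^\ell)^n$. Indeed, since $\psi_0\in\ker P$, exactly one choice of
$v(0)$ makes $\psi-\sum_jv_j(0)f_j$ divisible by $t$, and the quotient solves
the congruence modulo $t^{\ell-1}$. The second congruence now reads
$Mv\equiv0$. By the Smith normal form over $\CC[[t]]$, the matrix $M$ equals
$\diag(t^{d_1},\dots,t^{d_n})$ up to invertible factors on both sides, with
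$\sum_jd_j=d$. Hence $\dim\ker Q^\ell=\sum_j\min(d_j,\ell)$, which is $d$ for
$\ell\geq d$.
\end{proof}

\begin{remark}\label{rem:invertible}
Suppose in addition that $P:X\to X'$ is onto. Then $P:\ker\beta\to X'$ is
bijective exactly when $\beta:\ker P\to\CC^n$ is, that is, when
$\det M(0)\neq0$. This does not require $d$ to be finite.
\end{remark}

\begin{proposition}\label{prop:viscous}
For $\epsilon>0$, the set $\Sigma_\epsilon$ is the zero set of $D_\epsilon$. A
zero of order $d$ has multiplicity $d$ in $\Sigma_\epsilon$.
\end{proposition}

\begin{proof}
Take $X=\{\psi\in H^4:\psi(a)=\psi'(a)=0\}$, $X'=L^2$,
$\beta\psi=(\psi(b),\psi'(b))$ and $P=P_{c,\epsilon}$, so that
$Q=Q_{c,\epsilon}$. The Cauchy problem at $a$ is uniquely solvable, so $P$ is
onto and its kernel has the basis $f_{1,c},f_{2,c}$. Since
$P-t\Delta=P_{c+t,\epsilon}$, Lemma \ref{lem:multiplicity} and Remark
\ref{rem:invertible} apply to the Taylor series of $f_{1,c+t}$ and $f_{2,c+t}$,
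with $\det M(t)=D_\epsilon(c+t)$.
\end{proof}

\section{Asymptotics of the determinant}\label{sec:asymptotics}

This section contains all the analysis of the limit $\epsilon\to0$. For $c\in V$,
let $k$ be as in Lemma \ref{lem:contour} and put $\Phi(x)=\int_a^xk\gamma'$.
Both depend holomorphically on $c$. Powers of $k$ are principal ones.

\begin{proposition}\label{prop:expansion}
The holomorphic function
\[
W_\epsilon(c)=2k(a)^{3/2}k(b)^{3/2}\,\epsilon^{-3}e^{-\Phi(b)/\epsilon}
D_\epsilon(c)
\]
has a Taylor expansion in $\epsilon$, locally uniformly in $c\in V$. Its
constant term is $W(c)$.
\end{proposition}

We prove a general lemma in \S\ref{sub:dissipative}, and reduce the proposition
to it in \S\ref{sub:exterior}.

\subsection{A dissipative system}\label{sub:dissipative}

Let $A$ be a constant diagonal matrix with entries in $(-\infty,0]$, and let
$\Pi$ be the orthogonal projector onto $\ker A$.

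\begin{lemma}\label{lem:dissipative}
Let $\kappa$ be a smooth function on $[a,b]$ with $\re\kappa>0$, and let $B$ be
a smooth matrix function on $[a,b]\times[0,1]$. If
\begin{equation}\label{eq:dissipative}
y'=\big(\epsilon^{-1}\kappa(x)A+B(x,\epsilon)\big)y,\qquad y(a)=y_0,
\end{equation}
with $y_0$ fixed, then $y(b)$ has a Taylor expansion. Its constant term is
$u(b)$, where $u:[a,b]\to\ker A$ solves
\begin{equation}\label{eq:reduced}
u'=\Pi B(x,0)u,\qquad u(a)=\Pi y_0 .
\end{equation}
If $\kappa$ and $B$ depend smoothly on a further parameter, the expansion is
locally uniform in it.
\end{lemma}

\begin{proof}
Write $B=B^{\mathrm d}+B^{\mathrm o}$ for the splitting into diagonal and
off-diagonal blocks relative to $\ker A\oplus(\ker A)^\perp$. We first make
$B^{\mathrm o}$ small. Suppose that
$B^{\mathrm o}=\epsilon^nK(x)+\OO(\epsilon^{n+1})$, as is the case for $n=0$.
The equation $\kappa[A,S]=-K$ has a smooth solution: take
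$S_{jl}=-K_{jl}/(\kappa(A_{jj}-A_{ll}))$ in the off-diagonal blocks, where
$A_{jj}\neq A_{ll}$, and $S_{jl}=0$ elsewhere. The substitution $y=T\tilde y$,
with $T=I+\epsilon^{n+1}S$, replaces $B$ by
\[
T^{-1}\big(\epsilon^n\kappa[A,S]+BT-T'\big)=B-\epsilon^nK+\OO(\epsilon^{n+1}).
\]
This matrix is smooth for small $\epsilon\geq0$. Its off-diagonal blocks are
$\OO(\epsilon^{n+1})$, and its diagonal blocks at $\epsilon=0$ are unchanged.

Fix $N\geq1$. After $N$ such steps we have $y=T\tilde y$, with a new smooth
$T(x,\epsilon)$ such that $T(x,0)=I$, and
\[
\tilde y'=(\epsilon^{-1}\kappa A+\widetilde B)\tilde y,\qquad
\widetilde B^{\mathrm o}=\OO(\epsilon^N),\qquad
\widetilde B^{\mathrm d}(x,0)=B^{\mathrm d}(x,0).
\]
Let $w$ solve $w'=(\epsilon^{-1}\kappa A+\widetilde B^{\mathrm d})w$ with
$w(a)=\tilde y(a)=T(a,\epsilon)^{-1}y_0$.

Whenever $v'=(\epsilon^{-1}\kappa A+\OO(1))v+f$, we have
\begin{equation}\label{eq:energy}
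\tfrac12(|v|^2)'\leq\epsilon^{-1}(\re\kappa)\langle Av,v\rangle+C|v|^2+|f||v|,
\end{equation}
and the first term on the right is non-positive. By Gr\"onwall's inequality, $w$
is therefore bounded. Taking $v=\tilde y-w$ and $f=\widetilde B^{\mathrm o}w$,
we then get $\tilde y-w=\OO(\epsilon^N)$.

The equation for $w$ is decoupled. Its component $v=(I-\Pi)w$ satisfies
$\langle Av,v\rangle\leq-|v|^2/C$, so $v(b)$ is exponentially small by
\eqref{eq:energy}. Thus
\[
y(b)=T(b,\epsilon)\Pi w(b)+\OO(\epsilon^N).
\]
The other component solves $(\Pi w)'=\widetilde B^{\mathrm d}\Pi w$, where
$\epsilon^{-1}$ no longer appears. It is therefore smooth in $\epsilon$ up to
$\epsilon=0$, where it equals $u$. Taylor's formula gives an expansion of $y(b)$
modulo $\OO(\epsilon^N)$. Such expansions are unique, so those obtained for
different $N$ agree. Every step is locally uniform in a parameter.
\end{proof}

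\subsection{The exterior square of the Orr--Sommerfeld equation}
\label{sub:exterior}

We work along $\Gamma$. With $r=U''/(U-c)$ and $\omega=\Delta\psi$, equation
\eqref{eq:OS} becomes
\[
\partial^2\psi=\alpha^2\psi+\omega,\qquad
\epsilon^2\partial^2\omega=k^2(\omega-r\psi)+\epsilon^2\alpha^2\omega ,
\]
while \eqref{eq:Rayleigh} becomes $\partial^2\psi=(\alpha^2+r)\psi$. We choose
the unknowns
\begin{equation}\label{eq:unknowns}
Y_1=\psi,\qquad Y_2=\partial\psi-Y_4,\qquad
Y_3=\frac{\epsilon}{k}(\omega-r\psi),\qquad
Y_4=\frac{\epsilon^2}{k^2}\partial\omega .
\end{equation}
Put $s=\partial k/k$ and
$h=\epsilon\alpha^2k^{-2}\omega=\alpha^2(k^{-1}Y_3+\epsilon k^{-2}rY_1)$.
Differentiating \eqref{eq:unknowns}, we find
\begin{align*}
\partial Y_1&=Y_2+Y_4,\\
\partial Y_2&=(\alpha^2+r)Y_1+2sY_4-\epsilon h,\\
\partial Y_3&=\epsilon^{-1}kY_4-sY_3
   -\epsilon k^{-1}\big((\partial r)Y_1+r(Y_2+Y_4)\big),\\
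\partial Y_4&=\epsilon^{-1}kY_3-2sY_4+\epsilon h .
\end{align*}
This system has the form $\partial Y=(\epsilon^{-1}kJ+E)Y$, where $J$ is
constant and $E=E_0+\epsilon E_1+\epsilon^2E_2$ is smooth in $(x,c)$. Let
$e_1,\dots,e_4$ be the standard basis of $\CC^4$, and let $e_\pm=e_3\pm e_4$.
Then $Je_1=Je_2=0$, $Je_\pm=\pm e_\pm$, and
\begin{equation}\label{eq:E0}
E_0e_1=(\alpha^2+r)e_2,\quad E_0e_2=e_1,\quad
E_0e_+=e_1+2se_2-\tfrac32se_++\tfrac12se_- .
\end{equation}

A $4\times4$ matrix $M$ acts on $\Lambda^2\CC^4$ by
$M^{[2]}(v\wedge w)=Mv\wedge w+v\wedge Mw$. In the basis
\[
e_1\wedge e_+,\quad e_2\wedge e_+,\quad e_1\wedge e_2,\quad
e_+\wedge e_-,\quad e_1\wedge e_-,\quad e_2\wedge e_-,
\]
which we declare orthonormal, we have
\[
A:=J^{[2]}-I=\diag(0,0,-1,-1,-2,-2).
\]

\begin{proof}[Proof of Proposition \ref{prop:expansion}]
Let $Y$ and $\widetilde Y$ be the vectors \eqref{eq:unknowns} attached to
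$f_{1,c}$ and $f_{2,c}$ along $\Gamma$. Their initial values are
$Y(a)=(\epsilon/k(a))e_3$ and $\widetilde Y(a)=(\epsilon/k(a))^2(e_4-e_2)$. Hence
\[
y=(k(a)/\epsilon)^3e^{-\Phi/\epsilon}\,Y\wedge\widetilde Y
\]
solves
\[
\partial y=(\epsilon^{-1}kA+E^{[2]})y,\qquad
y(a)=\tfrac12(e_2\wedge e_++e_2\wedge e_--e_+\wedge e_-).
\]
This is \eqref{eq:dissipative} with $\kappa=k\gamma'$ and $B=\gamma'E^{[2]}$,
and $\re\kappa>0$ by \eqref{eq:progressive}. By Lemma \ref{lem:dissipative},
$y(b)$ has a Taylor expansion, locally uniformly in $c$.

To find the constant term, write $u=(u_1e_1+u_2e_2)\wedge e_+$. By
\eqref{eq:E0}, the reduced problem \eqref{eq:reduced} is
\[
(\partial+\tfrac32s)u_1=u_2,\qquad(\partial+\tfrac32s)u_2=(\alpha^2+r)u_1,
\qquad u_1(a)=0,\quad u_2(a)=\tfrac12 .
\]
Since $\partial+\frac32s=k^{-3/2}\circ\partial\circ k^{3/2}$, the function
$k^{3/2}u_1$ solves the Rayleigh equation, and its Cauchy data give
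\begin{equation}\label{eq:u1}
2k^{3/2}u_1=k(a)^{3/2}\phi_c .
\end{equation}

Finally, $\psi=Y_1$ and $\partial\psi=Y_2+Y_4$. Therefore
$D_\epsilon(c)=\lambda(Y(b)\wedge\widetilde Y(b))$, where $\lambda$ is the
linear form given by $\lambda(v\wedge w)=v_1(w_2+w_4)-w_1(v_2+v_4)$. It follows
that
\[
W_\epsilon(c)=2k(b)^{3/2}k(a)^{-3/2}\lambda(y(b))
\]
has a Taylor expansion. As $\lambda(u)=u_1$, its constant term is
$\phi_c(b)=W(c)$ by \eqref{eq:u1}.
\end{proof}

\section{Resonances as inviscid limits}\label{sec:limit}

We now define the resonances and deduce Theorem \ref{thm:limit} from
Proposition \ref{prop:expansion}.

As $\im c\to+\infty$, the coefficient $r=U''/(U-c)$ tends to zero uniformly on
$\Gamma$, so $W(c)\to\alpha^{-1}\sinh(\alpha(b-a))\neq0$. Thus $W$ does not
vanish identically on the connected set $V$. We let $\mathcal R$ be its zero
set, which is discrete, and $d(c)$ its order of vanishing at $c$.

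\begin{proof}[Proof of Theorem \ref{thm:limit}]
Let $c\in V$ and $d=d(c)$. Choose $\nu>0$ so that the closed disc
$\overline{\mathbb D}(c,\nu)$ lies in $V$ and contains no zero of $W$ except
possibly $c$. On this disc $W_\epsilon\to W$ uniformly. By Rouch\'e's theorem,
$W_\epsilon$ has exactly $d$ zeros $c_1(\epsilon),\dots,c_d(\epsilon)$ in
$\mathbb D(c,\nu)$ for small $\epsilon$. The same holds for each smaller radius,
so these zeros tend to $c$. The functions $W_\epsilon$ and $D_\epsilon$ differ
by a holomorphic factor without zeros. By Proposition \ref{prop:viscous}, the
$c_j(\epsilon)$ are thus the points of $\Sigma_\epsilon\cap\mathbb D(c,\nu)$,
with their multiplicities.

The expansion of $W_\epsilon$ is uniform on a slightly larger disc. Its
coefficients are therefore holomorphic, and Cauchy's estimates allow us to
differentiate it in $c$. Since $W$ has no zero on the boundary circle, each
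power sum
\[
\sum_{j=1}^dc_j(\epsilon)^n=\frac1{2\pi i}\int_{\partial\mathbb D(c,\nu)}
\zeta^n\,\frac{W_\epsilon'(\zeta)}{W_\epsilon(\zeta)}\,\mathrm d\zeta
\]
has a Taylor expansion. Every symmetric polynomial is a polynomial in the power
sums, so the proof is complete.
\end{proof}

\section{Description of resonant states}\label{sec:states}

Fix $c\in V$ with $\im c\geq0$, and write $P=P_{c,0}$. Both parts of Theorem
\ref{thm:states} will follow from Lemma \ref{lem:multiplicity} with $n=1$. We
construct the required series in \S\ref{sub:series}, and find the kernel of $P$
for real $c$ in \S\ref{sub:algebra}.

\subsection{Returning to the real axis}\label{sub:series}

Let $Z$ be the zero set of $U-c$ in $G$. By \eqref{eq:sign},
\begin{equation}\label{eq:lower}
|U(z)-c|\geq\im c+\mu|\im z|\qquad\text{on }G.
\end{equation}
So $Z$ is empty if $\im c>0$. If $c$ is real, then $Z$ is real and contained in
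$\bigcup_jI_j$, by the choice of $\delta$. It is then a finite set of simple
zeros, since $\sigma_jU'\geq\mu$ on $I_j$, and it avoids $\Gamma$ by Lemma
\ref{lem:contour}.

Lemma \ref{lem:Cauchy} provides
$\theta,\varphi_0,\varphi_1,\ldots\in\mathcal H(Z)$ such that
\begin{equation}\label{eq:chain}
P\theta=P\varphi_0=0,\qquad P\varphi_n=\Delta\varphi_{n-1}\quad(n\geq1),
\end{equation}
with Cauchy data at $a$ equal to $(1,0)$ for $\theta$, to $(0,1)$ for
$\varphi_0$, and to $(0,0)$ for the other $\varphi_n$. Along $\Gamma$, the
Taylor coefficients of $t\mapsto\phi_{c+t}$ solve the same Cauchy problems as
the $\varphi_n$. Hence the formal series $f=\sum_nt^n\varphi_n$ satisfies
\begin{equation}\label{eq:series}
(P-t\Delta)f=0,\qquad f|_{x=a}=0,\qquad f|_{x=b}=W(c+t).
\end{equation}

For real $c$ we must turn these functions into distributions. Call
$\psi\in\mathcal H(Z)$ \emph{moderate} if $|\psi(z)|\leq C|\im z|^{-N}$ on
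$G\setminus\mathbb R$ for some $C$ and $N$.

\begin{lemma}\label{lem:moderate}
The functions $\theta,\varphi_0,\varphi_1,\dots$ are moderate.
\end{lemma}

\begin{proof}
By \eqref{eq:chain} and induction, it is enough to show that if
$\psi\in\mathcal H(Z)$ and $P\psi$ is moderate, then so are $\psi$ and
$\Delta\psi$. We have
\begin{equation}\label{eq:solve}
\Delta\psi=(P\psi+U''\psi)/(U-c).
\end{equation}
For $x\in\overline{I_j}$ and $0<\eta\leq\rho$, put
$v(\eta)=(\psi,\psi')(x-i\sigma_j\eta)$. By \eqref{eq:lower} and
\eqref{eq:solve}, $|v'|\leq N\eta^{-1}|v|+C\eta^{-N}$ for some $C,N$ independent
of $x$. Thus $(\eta^N|v|)'\geq-C$ almost everywhere, and
$\eta^N|v(\eta)|\leq\rho^N|v(\rho)|+C\rho$. The right side is bounded in $x$, so
$\psi$ is moderate. By \eqref{eq:lower} and \eqref{eq:solve} again, so is
$\Delta\psi$.
\end{proof}

\subsection{A Wronskian of distributions}\label{sub:algebra}

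Suppose that $c$ is real, and write $\mathcal A=\mathcal A(c)$. We use three
textbook facts about distributions on an interval $I$.

\begin{enumerate}[label=(\alph*)]
\item\label{fact:bv} If $F$ is holomorphic on $I\pm i(0,\rho)$ and
$|F(z)|\leq C|\im z|^{-N}$, then $F(\cdot\pm i\eta)$ converges in
$\mathcal D'(I)$ as $\eta\to0^+$. The wave front set of the limit lies in
$\{\pm\xi>0\}$ \cite[Theorems 3.1.11 and 8.1.6]{Hormander}.
\item\label{fact:elliptic} The operator $\Delta$ is elliptic, so
$\WF(\Delta u)=\WF(u)$ \cite[\S8.3]{Hormander}.
\item\label{fact:product} For either choice of sign, the distributions with wave
front set in $\{\pm\xi>0\}$ are closed under multiplication
\cite[Theorem 8.2.10]{Hormander}. This product is local, commutative and
associative, extends multiplication by smooth functions, and obeys the Leibniz
rule.
\end{enumerate}

The rules in \ref{fact:product} can be seen directly. After a cutoff, the
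product is a convolution of Fourier transforms that grow polynomially and decay
rapidly as $\xi\to\mp\infty$. Such convolutions converge absolutely, so the usual
computations apply.

By \ref{fact:product}, $\mathcal A$ is a commutative algebra on which
$\partial_x$ is a derivation. By \ref{fact:bv}, a moderate function defines an
element of $\mathcal A$: we take its boundary value from $G_j$ on each $I_j$,
and the function itself away from $Z$. This operation commutes with $\partial_x$
and with multiplication by $U$ and $U''$. By Lemma \ref{lem:moderate}, we may
thus regard $\theta$ and the $\varphi_n$ as elements of $\mathcal A$, and
\eqref{eq:chain} and \eqref{eq:series} remain true.

\begin{lemma}\label{lem:uniqueness}
If $\psi\in\mathcal A$ satisfies $P\psi=0$ and $\psi(a)=0$, then
$\psi=\psi'(a)\varphi_0$.
\end{lemma}

\begin{proof}
For $u,v\in\mathcal A$, put $\{u,v\}=uv'-u'v\in\mathcal A$. If $Pu=Pv=0$, then
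\[
(U-c)\{u,v\}'=uPv-vPu=0 .
\]
The zeros of $U-c$ are simple, so $\{u,v\}'$ is a combination of Dirac masses on
$Z$. It also belongs to $\mathcal A$, whereas the wave front set of a Dirac mass
contains both directions. Hence $\{u,v\}$ is constant. Evaluating at $a$, we get
$\{\theta,\varphi_0\}=1$, $\{\psi,\varphi_0\}=0$ and $\{\theta,\psi\}=\psi'(a)$.
The lemma now follows from the algebraic identity
\[
\{\theta,\varphi_0\}\psi=\{\psi,\varphi_0\}\theta+\{\theta,\psi\}\varphi_0 .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:states}]
We apply Lemma \ref{lem:multiplicity} with $n=1$, $\beta\psi=\psi(b)$ and the
series $f$ of \eqref{eq:series}. Then $M(t)=W(c+t)$ vanishes to order $d(c)$.

If $\im c>0$, take $X=\{\psi\in H^2:\psi(a)=0\}$ and $X'=L^2$, so that
$Q=Q_{0,0}-c$. The $\varphi_n$ are smooth on $[a,b]$. Since $U-c$ has no zero
there, $P:X\to X'$ is onto and its kernel is spanned by $\varphi_0$. Lemma
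\ref{lem:multiplicity} and Remark \ref{rem:invertible} give (i).

If $c$ is real, take $X=\{\psi\in\mathcal A:\psi(a)=0\}$ and $X'=\mathcal A$. By
Lemma \ref{lem:uniqueness}, the kernel of $P$ is again spanned by $\varphi_0$.
By \ref{fact:elliptic}, the map $\Delta:\ker\beta\to\mathcal A$ is bijective, so
$Q$ is the operator $Q_{c,0}$ on $\mathcal A$. For $\psi\in\ker\beta$ we have
$Q^nP\psi=Q^{n+1}\Delta\psi$. Thus $\Delta$ maps $\Omega(c)$ isomorphically onto
$\bigcup_\ell\ker Q^\ell$, which has dimension $d(c)$ by Lemma
\ref{lem:multiplicity}. This proves (ii).
\end{proof}

\end{document}
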